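# Holiest Flows by Counting Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a graph of size $n$ on an orientable surface of genus $g$. Erickson, Fox, and Lkhamsuren showed that appending $2g+2$ small integers to each cost, all computable in $O(gn)$ time, makes minimum-cost flows and shortest paths unique. We prove their theorem by a single count of edges against Euler's formula. The proof never asks whether a cycle separates the surface or whether a flow is a boundary.

We also simplify their linear-time algorithm for multiple-source shortest paths with integer costs summing to $L$. Our version uses no perturbation, and it lowers the running time from $O(g(gn\log g+L))$ to $O(g(n\log g+L))$.

## 1 Introduction

Fast algorithms for surface graphs are often analyzed under the hypothesis that shortest paths are unique. Random perturbations enforce this hypothesis with high probability, but a deterministic algorithm needs an explicit rule for ties.

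**Breaking ties.** Erickson, Fox, and Lkhamsuren [9] give such a rule. They extend each cost by a $1$, a homology signature, and the value of a dual flow that drains every face into a single sink. Their main theorem [9, Theorem 3.4] says that the lexicographically cheapest, or *holiest*, flow is unique.

Their proof has three ingredients. First, a circulation with zero signature is the boundary of a potential on the faces. Second, the drainage has nonzero sum around every nonempty proper set of faces. Third, a case analysis extracts a cheaper flow from the difference of two flows, using a level set of the potential.

**Small integer costs.** The same authors use their perturbation to extend a linear-time planar algorithm of Eisenstat and Klein [7] for multiple-source shortest paths to higher genus [9, Theorem 7.9]. Each round of their algorithm has three stages and relies on a dictionary of dual paths sorted by homology signature.

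### 1.1 Our Results

Section 3 proves the main theorem for the same perturbation and for arbitrary costs, capacities, and demands. One observation replaces the three ingredients. However we reprice the perturbation with vertex potentials, its support is a connected dual subgraph that carries $2g$ independent circulations. By Euler's formula, at most $|V|-1$ edges lie outside this support. A tie between two optimal flows would put $|V|$ edges there.

Section 4 is independent of Section 3 and reproves the linear-time theorem with a better bound. We break ties by turning left. Most changes to the resulting trees are planar pivots. The others affect each vertex at most $4g$ times, so plain depth-first search can handle them.

### 1.2 Additional Related Work

Reducing uniqueness to the statement that no cycle has zero weight is standard; see Bourke, Tewari, and Vinodchandran [1] and Datta, Kulkarni, and Roy [5]. The closest precursor of [9] is by Datta, Kulkarni, Tewari, and Vinodchandran [6], who treat separating and non-separating cycles by different arguments. Gupta, Sharma, and Tewari [10] refine that approach for matchings. We have not found the count in Lemma 3.1 in earlier work.

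In Section 4, the rounds and the first stage come from Eisenstat and Klein [7], and the red–blue coloring and compressed cut graph come from Cabello, Chambers, and Erickson [2]. Combining these tools, and charging work to topological changes in paths, is due to [9]. Klein [11] introduced leftmost trees for the planar problem, for which simpler treatments are now available [4, 12]. Leftmost geodesics in higher genus are familiar from the study of random maps [3, 13].

## 2 Preliminaries

**Graph embeddings.** Throughout, $G=(V,E,F)$ is a connected graph of size $n$, cellularly embedded on a closed orientable surface of genus $g$, so that $|V|-|E|+|F|=2-2g$. In asymptotic bounds, read $g$ as $\max\{g,2\}$. Each edge consists of two opposite *darts* $d$ and $\mathrm{rev}(d)$. In the dual graph, $d$ goes from the face $\mathrm{left}(d)$ to the face $\mathrm{right}(d)$.

The edges outside a spanning tree $T$ form a connected spanning subgraph $X$ of the dual, called the *cut graph*. Choosing a spanning tree $C$ of $X$ leaves $2g$ edges $e_1,\dots,e_{2g}$ outside $T\cup C$. This partition is a *tree-cotree decomposition* [8].

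**Flows.** A *flow* $f$ assigns a real number to each dart. Given capacities $\mu$, possibly infinite, and demands $b$, the flow is *feasible* if $0\le f\le\mu$ and the net flow into each vertex $v$ is $b(v)$. Its cost is $c(f)=\sum_d f(d)c(d)$.

A *dual flow* $z$ is a function on darts with $z(\mathrm{rev}(d))=-z(d)$. Its *imbalance* at a face $p$ is its sum over the dual darts entering $p$. These darts form a closed walk in $G$, namely the boundary of $p$. We call $z$ a *dual circulation* if all its imbalances are zero, and a *drainage* with sink $r$ if its imbalance is negative at every face except $r$.

The antisymmetric circulations in a connected graph with $a$ vertices and $m$ edges form a vector space of dimension $m-a+1$, the *cycle rank* of the graph.

## 3 Holiest Perturbation

We first recall the scheme of [9]. Take any tree-cotree decomposition, and orient the dual cycle $\gamma_j$ in $C+e_j$ arbitrarily. The *homology signature* $[d]$ has $j$th coordinate $1$ if $d\in\gamma_j$, $-1$ if $\mathrm{rev}(d)\in\gamma_j$, and $0$ otherwise. Let $z$ be any drainage, with sink $r$. Define
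$$\pi(d)=([d],\,z(d))\qquad\text{and}\qquad c'(d)=(c(d),\,1,\,\pi(d)),$$
and compare costs lexicographically.

For example, each face may send one unit to $r$ along $C$. Then the new coordinates are integers of absolute value at most $n$, and computing them takes $O(gn)$ time.

### 3.1 Analysis

**Lemma 3.1.** *For every $\varphi:V\to\mathbb R^{2g+1}$, at most $|V|-1$ edges $xy$ satisfy $\pi(x\to y)=\varphi(y)-\varphi(x)$.*

**Proof.** Let $\tilde\pi(x\to y)=\varphi(x)+\pi(x\to y)-\varphi(y)$, and let $Y$ be the spanning subgraph of the dual formed by the edges where $\tilde\pi\ne0$. The functions $\pi$ and $\tilde\pi$ have the same sum along every closed walk in $G$. In particular, they have the same imbalances.

The last coordinate of $\tilde\pi$ is therefore a drainage supported on $Y$. Its imbalances sum to zero over each component of $Y$, so each component contains $r$. Thus $Y$ is connected.

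The other $2g$ coordinates are dual circulations supported on $Y$. They are linearly independent, because the $j$th one sums to $\pm1$ around the cycle in $T+e_j$ and to $0$ around the cycle in $T+e_i$ for $i\ne j$.

Hence $Y$ has at least $|F|-1+2g=|E|-(|V|-1)$ edges. ∎

**Lemma 3.2.** *At most one feasible flow minimizes $c'$.*

**Proof.** Suppose $f_1\ne f_2$ are both optimal. Regard each dart on which they differ as a separate undirected edge. The two flows meet the same demands, so this multigraph has no vertex of degree $1$, and it contains a simple cycle. Traverse the cycle, and let $\gamma$ be $+1$ on its forward darts, $-1$ on its backward darts, and $0$ elsewhere. Both flows $(f_1+f_2)/2\pm\varepsilon\gamma$ are feasible for small $\varepsilon>0$, so optimality forces $c'(\gamma)=0$.

The cycle is not a dart together with its reversal, since then the second coordinate of $c'(\gamma)$ would be $\pm2$. It therefore traces a simple cycle of $G$ along which $\pi$ sums to zero. Extend all but one edge of this cycle to a rooted spanning tree, and let $\varphi(x)$ be the sum of $\pi$ along the tree path from the root to $x$. The equation of Lemma 3.1 holds on the $|V|-1$ tree edges and on the last edge of the cycle, a contradiction. ∎

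If $c$ attains a minimum over the feasible flows, then so does $c'$. Indeed, minimizing the second coordinate $\sum_d f(d)$ over the $c$-optimal flows leaves a nonempty compact set, on which we minimize the other coordinates in turn. This completes the proof of the main theorem.

**Theorem 3.3.** *Let $c$, $\mu$, and $b$ be any costs, capacities, and demands on $G$ that admit a minimum-cost flow. Exactly one feasible flow minimizes $c'$, and this flow also minimizes $c$.*

If $c$ has no negative cycle, then every directed cycle has positive cost under $c'$. By flow decomposition, every shortest $s,t$-path is then a minimum-cost uncapacitated unit flow from $s$ to $t$.

**Corollary 3.4.** *If $c$ has no negative cycle, then for all vertices $s$ and $t$ there is exactly one shortest $s,t$-path under $c'$, and it is also shortest under $c$.*

**Remark.** The algorithm of Cabello et al. [2] also requires that no two candidate pivots have equal slack. The candidates are darts from a blue shortest path tree to a red one, and the two trees together span $V$. Suppose two candidates had the same slack under $c'$. Adding that slack to all red distances would give zero slack to both candidates and to all $|V|-2$ tree edges, contradicting Lemma 3.1.

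## 4 Linear-time Multiple-Source Shortest Paths for Small Integer Costs

Now let the dart costs be non-negative integers with sum $L$. As in [9], we assume every directed cycle has positive cost, so $n=O(L)$.

Place a new vertex $s$ inside the given face $r$, and join it by *spokes* to the corners $u_1,\dots,u_k$ of $r$ in clockwise order. Spokes are used only as first darts of paths, and all distances refer to $G$. Our task is to report how the shortest path tree changes as its source moves through $u_1,\dots,u_k$.

### 4.1 Preliminary Observations

**Leftmost paths.** Suppose two paths start with the same spoke and later diverge. At the vertex where they diverge, scan clockwise from the edge on which they arrived. The path we meet first is *left* of the other.

Let $P_i(x)$ consist of spoke $i$ and the leftmost shortest path from $u_i$ to $x$. Prefixes of leftmost paths are leftmost, so for fixed $i$ these paths form a tree $T_i$. Call a dart an *exit* for $x$ if it begins a shortest path from its tail to $x$. Then $P_i(x)$ always takes the first exit clockwise from the edge on which it arrived.

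**Lemma 4.1.** *Fix a vertex $x$. For all but at most $4g$ indices $i$, the paths $P_i(x)$ and $P_{i+1}(x)$ are internally disjoint up to some vertex $m$ and coincide after $m$, and the cycle they form bounds a disk $\Delta_i(x)$ on the right of $P_i(x)$. These disks have disjoint interiors.*

We call $x$ *heavy* at the exceptional indices and *light* at the others.

**Proof.** Split each vertex $w\ne x$ of $G$ into one copy per exit. Attach every other edge at $w$ to the copy of the next exit clockwise. Each copy receives an interval of the cyclic order, so the result is still embedded. Moreover, the right sides of all exits at $w$ are connected through the former position of $w$.

Let $H$ be the union of $P_1(x),\dots,P_k(x)$ after the splitting. Each copy in $H$ has one outgoing dart, so $H-s$ is a tree rooted at $x$, and $H$ has Euler characteristic $2-k$. The Euler characteristics of the regions of its complement therefore sum to $k-2g$.

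Since $H-s$ is a tree, every region contains at least one of the $k$ corners at $s$. Call a region *good* if it is a disk with exactly one such corner. Any other region has Euler characteristic at most half its number of corners at $s$. If there are $a$ good regions, then $k-2g\le a+(k-a)/2$, so $k-a\le4g$.

Suppose the corner between spokes $i$ and $i+1$ lies in a good region $R$, and let $m$ be the vertex of $H$ where the two paths merge. Every leaf of $H-s$ other than $x$ carries a spoke. So the boundary of $R$ consists of the two paths up to $m$, and possibly a slit from $m$ to $x$. Closing the slit gives a disk.

The two paths cannot visit different copies of one vertex before $m$. The right side of the exit used by $P_i(x)$ would lie in $R$, while the right side of the exit used by $P_{i+1}(x)$ would not. Thus the cycle stays simple when we undo the splitting. Distinct regions give disks with disjoint interiors. ∎

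**Lemma 4.2.** *For an edge $xy$, let $D(w)=\mathrm{dist}(w,y)-\mathrm{dist}(w,x)$. Then*
$$\sum_i|D(u_{i+1})-D(u_i)|\le(4g+2)\,\bigl(c(x\to y)+c(y\to x)\bigr).$$

**Proof.** The values of $D$ are integers between $-c(y\to x)$ and $c(x\to y)$. It suffices to show that the sequence $D(u_i)$ crosses each threshold $\theta$ at most $4g+2$ times.

The function $D$ never decreases along a shortest path to $x$ and never increases along a shortest path to $y$. So $\{D\ge\theta\}$ and its complement, which we may assume nonempty, both induce connected subgraphs. Some spanning tree then contains just one edge of the cut between them, so the cut lies in a dual subgraph of cycle rank $2g+1$. A cut is an edge-disjoint union of simple dual cycles, and here there are at most $2g+1$ of them. Its degree at $r$ is therefore at most $4g+2$. ∎

**The cut graph.** Consider $G$ with one or two spokes, and let $T$ be a spanning tree rooted at $s$, with cut graph $X$. Write $T[x]$ for the tree path to $x$. The *loop* of a non-tree edge $xy$ is the union of $xy$, $T[x]$, and $T[y]$.

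Repeatedly delete from $X$ any face $p\ne r$ of degree $1$, recording its outgoing dart as $\mathit{succ}(p)$. The deleted edges are the *hair*, and the rest is the *core*. A *branch face* is $r$ or a face of core degree at least $3$. The branch faces divide the core darts into directed paths, which we call *runs*. The core has cycle rank $2g$, so there are $O(g)$ runs.

**Lemma 4.3.** *Whether a non-tree edge is hair, and if so its direction, depends only on its loop. Whether two core darts lie on the same run depends only on their two loops.*

**Proof.** An edge $e$ is hair exactly when $X-e$ has a tree component avoiding $r$, and then $e$ is directed out of that component. Core darts $d,d'$ occur in this order on a run exactly when deleting their edges leaves a tree component that avoids $r$, contains $\mathrm{right}(d)$ and $\mathrm{left}(d')$, and misses their other two ends.

For any set $A$ of non-tree edges, the complement of $T\cup A$ in the surface deformation retracts onto $X-A$. Tree components correspond to open disks. Finally, $T\cup A$ is the union of the loops of $A$ with some dangling trees, and these trees do not affect the topology of the complement. ∎

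### 4.2 Algorithm Outline

Iteration $i$ turns $T_i$ into $T_{i+1}$. Write $u=u_i$, $v=u_{i+1}$, $\mathit{old}(x)=P_i(x)$, and $\mathit{new}(x)=P_{i+1}(x)$. Only spokes $i$ and $i+1$ are present. They cut a triangle $q$ off the given face, and we keep the name $r$ for the remainder.

Define the *level* of $x$ as $\ell(x)=\mathrm{dist}(u,v)+\mathrm{dist}(v,x)-\mathrm{dist}(u,x)$, so that $0=\ell(v)\le\ell(x)\le\ell(u)$. The iteration has *rounds* $\lambda=0,1,\dots,\ell(u)$. In round $\lambda$, let
$$\varphi(x)=\min\{\lambda+\mathrm{dist}(u,x),\ \mathrm{dist}(u,v)+\mathrm{dist}(v,x)\}.$$
The *slack* of $x\to y$ is $\varphi(x)+c(x\to y)-\varphi(y)\ge0$. Spokes and darts of zero slack are *tight*.

The tight darts form an acyclic graph, and tight paths in $G$ are shortest paths. The shortest paths from $v$ to $x$ are tight exactly when $\ell(x)\le\lambda$. Those from $u$ to $x$ are tight exactly when $\ell(x)\ge\lambda$.

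We maintain a spanning tree $T$ and a coloring. Initially $T=T_i$ and only $s$ is blue. Round $\lambda$ turns the vertices of level $\lambda$ blue.

**Invariant.** *Each blue vertex $x\ne s$ has $T[x]=\mathit{new}(x)$ and $\ell(x)\le\lambda$. Each red vertex $x$ has $T[x]=\mathit{old}(x)$ and $\ell(x)\ge\lambda$.*

In particular, $T$ is tight. A non-tree dart from a blue vertex to a red one is *active*. Between rounds, active darts lose one unit of slack, their reversals gain one, and no other slack changes. Because prefixes of new paths are new paths, the invariant implies the following.

($*$) *If $y$ is red, then $\mathit{new}(y)$ follows a blue path in $T$, takes one active dart, and afterward visits only red vertices.*

Traverse $T$ depth-first, starting with spoke $i+1$ and scanning each vertex clockwise. This *tour* lists the non-tree darts $x\to y$ with blue tails so that the paths $T[x]\circ(x\to y)$ go from left to right. In the dual, these darts form a portion $W$ of the boundary walk of $X$, leading from $q$ to $r$. A dart of $W$ is active exactly when its reversal is not in $W$.

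Call the $\mathit{succ}$ path from $q$ to the core the *stem*. Hair edges are bridges of $X$. Hence the active hair darts are exactly the stem darts, and they appear in $W$ in order, before all core darts.

Each round has two stages. The iteration stops as soon as $u$ turns blue, since no red vertex then remains.

**Stage 1.** While some stem dart is tight, take the first such dart $d=x\to y$. *Pivot* $d$ into $T$ in place of the parent dart of $y$, and color the subtree of $y$ blue.

**Lemma 4.4.** *Each pivot preserves the invariant.*

**Proof.** Let $w$ be in the subtree of $y$. Its tree path after the pivot is tight, so $\ell(w)=\lambda$ and $\mathit{new}(w)$ is tight. Since $d$ is the first tight active dart in the tour, ($*$) implies that $\mathit{new}(w)$ begins with $T[x]\circ d$. This settles the case $w=y$.

Otherwise, $\mathit{old}(w)$ and $\mathit{new}(w)$ reach $y$ along the two halves of the loop of $d$. This loop is a simple cycle, and it separates the surface because $d$ is hair. Each of its vertices has a tight path to $y$, so no tight path from $y$ returns to it. Thus all exits for $w$ at $y$ lie on one side of the cycle. Both paths therefore take the same exit at $y$, and they agree from then on. ∎

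**Stage 2.** Go through the tight active darts in tour order. From each one, search depth-first through unvisited red vertices along tight darts, scanning clockwise from the edge of arrival. Give each visited vertex its parent in the search, and color it blue.

In an acyclic graph, such a search reaches each vertex by the leftmost available path. By ($*$), it visits exactly the remaining vertices $y$ of level $\lambda$, and it reaches each along $\mathit{new}(y)$. All old descendants of a visited vertex are visited too, so the invariant holds afterward. The next lemma shows that we can afford this search.

**Lemma 4.5.** *Every vertex visited in stage 2 is heavy.*

**Proof.** Consider the moment when stage 1 ends. Suppose a red vertex $y$ of level $\lambda$ is light, with disk $\Delta$ and merge vertex $m$. The vertex $m$ is red, so the active dart $d=x\to a$ of $\mathit{new}(y)$ lies on the boundary of $\Delta$.

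We claim that $\mathit{old}(a)$ stays in $\Delta$. This is clear if $a=m$. Otherwise, $\mathit{old}(a)$ extends along $\mathit{new}(y)$ to a tight path ending at $m$. Since $\mathit{old}(m)$ is leftmost, $\mathit{old}(a)$ branches from it to the right, into $\Delta$. It cannot meet $\mathit{old}(m)$ again, because $T$ is a tree. It cannot meet $\mathit{new}(y)$ before $a$, where the vertices are blue, or after $a$, by acyclicity. This proves the claim.

The loop of $d$ thus lies in $\Delta$ and bounds a disk avoiding $r$. So $d$ is a tight stem dart, and stage 1 should not have ended. ∎

### 4.3 Data Structures

We store parent darts, slacks, $\mathit{succ}$ pointers, and a list of the branch faces. Each face keeps its $O(g)$ core darts in cyclic order, in a linked list indexed by a balanced search tree. Each core dart points to a record for its run, which holds the run's first and last darts. We do not store colors.

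Adding spoke $i+1$ either attaches $q$ to $r$ as a leaf of $X$ or subdivides the dual edge $uv$. Removing spoke $i$ is the reverse operation. Each takes $O(g)$ time.

**Stage 1.** A finger walks along the stem from $q$, marking the faces it reaches. Suppose it stops at a face $o$ because $d=\mathit{succ}(o)$ is tight. Let $d^-$ be the dart that $d$ replaces, and let $p=\mathrm{right}(d^-)$.

The faces inside the loop of $d$ form the hair subtree rooted at $o$, which contains $p$. The pivot merely reattaches this subtree by the edge of $d^-$, so the core is unchanged. We reverse the $\mathit{succ}$ path from $p$ to $o$ and set $\mathit{succ}(p)=\mathrm{rev}(d^-)$. The stem is unchanged up to the first marked face on the path from $p$ to $o$. We move the finger back to that face and unmark the later ones. All marks are cleared when the stage ends.

**Listing the active darts.** After stage 1 we know the stem and its last face $t$. The core darts of $W$ follow the boundary walk of the core from the end of the stem to the corner of $r$ at $s$.

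Temporarily split the runs through $t$. This part of $W$ is then a sequence of $O(g)$ whole runs, which we find in $O(g)$ time by jumping from first darts to last darts. The active core darts are those in runs whose reversals do not occur. We thus list all active darts in tour order, in $O(g)$ time plus constant time per dart.

**Stage 2.** When the search examines a dart $x\to w$, the vertex $w$ is blue exactly when it has been visited in this stage or $w\to x$ is in the list. The same test lets us update the list after the search. If another round follows, we use the updated list to adjust the slacks.

It remains to repair the cut graph. Call an edge *affected* if the search visited one of its endpoints. All other non-tree edges keep their loops, so their data remain valid by Lemma 4.3. We proceed as follows.

1. Erase the data of the affected edges, and provisionally treat those outside $T$ as core edges, using unsorted lists.
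2. While some face other than $r$ has no successor and has core degree $1$, move its core edge to the hair and make it the successor. This completes the pruning that defines the core.
3. Insert the surviving affected darts into the search trees, and update the list of branch faces.
4. Give each maximal stretch of affected darts within a run the record of an adjacent unaffected dart of that run, or a new record if there is none. Scan the branch faces to reset the first and last darts of all runs.

The repair takes $O(g)$ time plus $O(\log g)$ time per affected edge.

### 4.4 Running Time Analysis

We compute $T_1$ in $O(n+L)$ time by Dijkstra's algorithm with buckets, followed by depth-first search. Initializing the remaining structures takes $O(n\log g)$ time. Iteration $i$ has at most $c(u\to v)+c(v\to u)+1$ rounds, so the $O(g)$ overhead per round totals $O(gL)$.

By Lemmas 4.1 and 4.5, stage 2 visits each vertex at most $4g$ times. All searches and repairs therefore take $O(gn\log g)$ further time.

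Suppose a pivot reverses the $\mathit{succ}$ pointer on an edge $e$. By Lemma 4.3, the loop of $e$ has changed, so some endpoint $w$ of $e$ has just turned blue. Either $w$ is heavy, or the loop of the pivot dart bounds $\Delta_i(w)$ and $e$ lies inside this disk. By Lemma 4.1, this happens at most $4g+1$ times for each endpoint. The same bound applies to the pivot dart itself, whose left side lies in the disk. So there are $O(gn)$ pivots and reversals.

Each step of the finger crosses a dart that is reversed or listed later in the same round. Each listed dart either has its head visited in stage 2, which happens $O(gn)$ times in all, or loses a unit of slack. In iteration $i$, the slacks of an edge $xy$ change $|\ell(x)-\ell(y)|=|D(u_{i+1})-D(u_i)|$ times. By Lemma 4.2, there are $O(gL)$ such changes overall.

A vertex changes its parent at most once per iteration, directly from its parent in $T_i$ to its parent in $T_{i+1}$. Reporting these changes proves our final result.

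**Theorem 4.6.** *Let $G$ have size $n$ and genus $g$, with non-negative integer dart costs that sum to $L$ and no directed cycle of cost zero. For any face $r$, we can deterministically list the darts that enter and leave a shortest path tree as its source moves around $r$, in $O(g(n\log g+L))$ time.*

Our trees are leftmost, so they may resolve ties differently from the holiest trees of [9]. The statement of [9, Theorem 7.9] does not prescribe how ties are resolved.
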